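\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gt}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Real versus complex KK-theory]{Real versus complex KK-theory\\ by forgetting one symmetry at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Schick's long exact sequence relating real and complex equivariant KK-theory. Each of its three maps forgets one symmetry of a Kasparov cycle, and one explicit construction on $\ell^2(\Z)$ determines the kernel of every such map. The proof uses neither excision, nor the Bott--Dirac equivalence, nor a computation of coefficient groups. The equivalence of the real and the complex Baum--Connes conjecture follows by a short diagram chase.
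\end{abstract}

\maketitle

\section{Motivation}

Geometry needs both real and complex K-theory. The index obstructions to positive scalar curvature are real, whereas most results on the Baum--Connes assembly map are proved over $\C$. One passes between the two by a long exact sequence, which Schick \cite{Schick} established for equivariant KK-theory.

The maps in this sequence are elementary, but the existing proofs of exactness are not. The proofs for KK-theory known to us \cite{Boersema,Schick,Guerin} follow Atiyah \cite{Atiyah} and have three ingredients.
\begin{enumerate}
\item Excision for semisplit extensions gives an exact sequence involving the algebra $\{f\in C_0(\R,\C)\mid f(-t)=\overline{f(t)}\}$.
\item Kasparov's Bott--Dirac equivalence, in its Real form, replaces this algebra by a shift of degree.
\item The resulting maps are identified with the desired ones, either by computing them or from the known K-groups of $\R$ and $\C$.
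\end{enumerate}

We replace all three by Proposition \ref{prop:key}, whose proof consists of one formula and the inequality $\lambda^2+(1-\lambda)^2\ge\frac12$. We work with the desired maps from the start, so there is no boundary map to identify.

The one substantial fact we quote is that the equivalence relation of KK-theory can be taken to be operator homotopy. This is a by-product of the construction of the Kasparov product, on which the earlier proofs also rest. It does not depend on (1)--(3); see Remark \ref{rem:oh}.

\section{Real versus complex KK-theory}

For spaces the sequence is classical \cite{Atiyah}, and it is often named after Wood, compare \cite{Wood}. Karoubi \cite{Karoubi} compared real and complex K-theory of Banach algebras. From this, Baum and Karoubi \cite{BK} deduced that the complex Baum--Connes conjecture implies the real one. The bivariant sequence is due to Boersema \cite{Boersema} for the trivial group and to Schick \cite{Schick} in general. Guerin \cite{Guerin} describes its maps in terms of Clifford actions and antilinear symmetries. This is the work closest to our point of view, but exactness is obtained there from (1)--(3). Recently, Aretz and Stehouwer \cite{AS} have derived Wood sequences for graded Banach algebras from their construction of K-theory spectra. Related fibre sequences appear in Datta's higher categorical treatment of graded KK-theory \cite{Datta}.

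Our argument borrows several ideas. Expressing the vanishing of a class by one more Clifford generator goes back to Atiyah, Bott and Shapiro \cite{ABS}. Gluing a null-homotopy to its conjugate is what remains of Atiyah's reflected line. Alternating sums along a finely subdivided path are a familiar device in operator K-theory, and slowly varying operators that almost commute with a shift underlie Willett's proof of Bott periodicity \cite{Willett}, which builds on work of Loring. The cyclic pattern of our three exactness arguments resembles the exact octagons of Witt groups, see \cite{First} and the references there.

The following statements are all from \cite{Schick}; our contribution is the proof. As usual in Kasparov's theory, discrete groups are countable, and $\Gamma$-compact subspaces of proper $\Gamma$-spaces are locally compact and second countable. We write $A_\C=A\otimes\C$ and use the following maps:
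\begin{itemize}
\item $\chi$ is the product with the generator $\eta$ of $KKO_1(\R,\R)=\Z/2$, on which any group acts trivially;
\item $c$ is complexification, and $r$ forgets the complex structure;
\item $\delta=r\beta^{-1}$, where $\beta$ is the product with the Bott element of $KK_2(\C,\C)$.
\end{itemize}

\begin{theorem}\label{thm:K}
For a separable real $C^*$-algebra $A$, the sequence
\[
\cdots\to KO_{q-1}(A)\xrightarrow{\chi}KO_q(A)\xrightarrow{c}K_q(A_\C)\xrightarrow{\delta}KO_{q-2}(A)\to\cdots
\]
is exact. For a discrete group $\Gamma$, a proper $\Gamma$-space $X$ and a separable real $\Gamma$-$C^*$-algebra $B$, so is
\begin{multline*}
\cdots\to RKO^\Gamma_{q-1}(X;B)\xrightarrow{\chi}RKO^\Gamma_q(X;B)\\
\xrightarrow{c}RK^\Gamma_q(X;B_\C)\xrightarrow{\delta}RKO^\Gamma_{q-2}(X;B)\to\cdots.
\end{multline*}
After inverting $2$, both break up into short exact sequences, split by $r/2$.
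\end{theorem}

\begin{theorem}\label{thm:BC}
The assembly maps
\[
\mu_\R\colon RKO^\Gamma_*(X;B)\to KO_*(B\rtimes\Gamma),\qquad
\mu_\C\colon RK^\Gamma_*(X;B_\C)\to K_*(B_\C\rtimes\Gamma)
\]
commute with $\chi$, $c$, $r$ and $\delta$. Here $X$ may be $\underline{E}\Gamma$, $E\Gamma$ or any other proper $\Gamma$-space, and $\rtimes$ may be the reduced or the maximal crossed product.
\end{theorem}

\begin{corollary}\label{cor:BC}
The map $\mu_\R$ is bijective in all degrees if and only if $\mu_\C$ is. After inverting $2$, the same equivalence holds for injectivity and for surjectivity separately.
\end{corollary}

Everything rests on the bivariant sequence, which is the main theorem.

\begin{theorem}\label{thm:main}
For a discrete group $\Gamma$ and separable real $\Gamma$-$C^*$-algebras $A$ and $B$, the sequence
\begin{multline*}
\cdots\to KKO^\Gamma_{q-1}(A,B)\xrightarrow{\chi}KKO^\Gamma_q(A,B)\\
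\xrightarrow{c}KK^\Gamma_q(A_\C,B_\C)\xrightarrow{\delta}KKO^\Gamma_{q-2}(A,B)\to\cdots
\end{multline*}
is exact. Moreover $2\eta=0$, $2\chi=0$ and $\chi^3=0$.
\end{theorem}

\section{Proofs of the theorems}

Theorem \ref{thm:K} follows from Theorem \ref{thm:main} as in \cite{Schick}. Indeed, $KO_*(A)=KKO_*(\R,A)$, and $RKO_*^\Gamma(X;B)$ is the direct limit of the groups $KKO^\Gamma_*(C_0(Y),B)$ over the $\Gamma$-compact $Y\subset X$. The same holds over $\C$, and direct limits preserve exactness. The splitting comes from $2\chi=0$ and $rc=2$.

\subsection*{A diagram chase}

The next lemma is needed only for Corollary \ref{cor:BC}. In \cite{Schick} it is proved with derived exact couples.

\begin{lemma}\label{lem:chase}
Let $(\mu_\R,\mu_\C)$ be a morphism between two exact sequences of the form
$\cdots\to M_\R\xrightarrow{\chi}M_\R\xrightarrow{c}M_\C\xrightarrow{\delta}M_\R\xrightarrow{\chi}\cdots$,
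with $\chi^3=0$ in both. If $\mu_\C$ is bijective, then so is $\mu_\R$.
\end{lemma}

\begin{proof}
We claim that if $\mu_\R x=\chi y$, then $x=\chi x'$ and $y=\mu_\R x'$ for some $x'$. Since $\mu_\C cx=c\chi y=0$, we can write $x=\chi x_1$. Then $\chi(y-\mu_\R x_1)=0$, so $y-\mu_\R x_1=\delta\mu_\C z=\mu_\R\delta z$ for some $z$. Take $x'=x_1+\delta z$.

Now let $x\in\ker\mu_\R$ and let $y$ be arbitrary. Then $\mu_\R x=\chi^3y$, and three applications of the claim give $x=\chi^3x'=0$ and $y=\mu_\R x'$.
\end{proof}

\subsection*{Cycles with symmetries}

We use Kasparov's definitions \cite{Kas80,Kas88}, over $\R$. Homogeneous operators $X,Y$ \emph{graded commute} if $XY=(-1)^{\partial X\partial Y}YX$, and \emph{graded anticommute} if this holds with the opposite sign. Brackets denote graded commutators.

Let $E$ be a countably generated graded $\Gamma$-Hilbert $B$-module with a covariant representation of $A$. Let $\cI(E)$ consist of the adjointable operators $X$ for which $Xa$ and $aX$ are compact for all $a\in A$. It is a closed ideal in the $C^*$-algebra
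\[
\cD(E)=\{X\mid [X,a]\text{ is compact and }g(X)-X\in\cI(E)\text{ for all }a\in A,\ g\in\Gamma\}.
\]
A \emph{cycle} $(E,F)$ is given by an odd self-adjoint $F\in\cD(E)$ with $F^2-1\in\cI(E)$. It is \emph{degenerate} if all the operators required to be compact are zero. An \emph{operator homotopy} is a norm continuous path of such operators $F$ on a fixed $E$. We identify isomorphic cycles.

\begin{theorem}[{Kasparov \cite[\S6, Theorem 1]{Kas80}, Skandalis \cite{Ska}; see Remark \ref{rem:oh}}]\label{thm:oh}
Let $A$ and $B$ be separable graded real $\Gamma$-$C^*$-algebras. Two cycles with the same class in $KKO^\Gamma(A,B)$ become operator homotopic after degenerate cycles are added to them.
\end{theorem}

\begin{definition}
A \emph{symmetry} of a cycle $(E,F)$ is a homogeneous $\Gamma$-invariant unitary on $E$, of square $\pm1$, which graded commutes with $A$ and $F$. A \emph{type} $\Sigma$ is a finite list of symbols with prescribed parities and squares $\pm1$, any two of which are prescribed either to commute or to anticommute. A \emph{$\Sigma$-cycle} is a cycle together with symmetries satisfying these relations.
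\end{definition}

Let $D_\Sigma$ be the finite dimensional graded $C^*$-algebra with these unitary generators and relations. A $\Sigma$-cycle is the same thing as a cycle for $(A,B\gt D_\Sigma^{\mathrm{op}})$. The right action is $\xi\cdot d=(-1)^{\partial\xi\partial d}d\xi$, and the $B$-valued inner product is the coefficient of $1$ in the $B\gt D_\Sigma^{\mathrm{op}}$-valued one. So the classes of $\Sigma$-cycles form a KK-group $K(\Sigma)$, and Theorem \ref{thm:oh} applies to it.

\subsection*{The three maps as forgetful maps}

\emph{Clifford generators} are pairwise anticommuting odd symmetries. We call them positive or negative according to the sign of their square. By definition, $KKO^\Gamma_q(A,B)$ is the group of classes of cycles with $m$ positive and $n$ negative generators, where $m-n=q$. To raise both $m$ and $n$ by one, we tensor with the graded space $\R^{1|1}$ and adjoin
\[
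\varepsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
e=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
This \emph{stabilization} is a bijection on cycles; its inverse restricts to the fixed submodule of $\varepsilon e$. We may therefore assume $m,n\ge1$. Conventions about the order and signs of the generators change the maps below at most by a sign, which does not affect exactness.

A \emph{complex structure} is an even symmetry $i$ with $i^2=-1$ which commutes with the Clifford generators. It makes $E$ a Hilbert $B_\C$-module, on which the representation of $A$ extends uniquely to $A_\C$. So cycles with a complex structure are the cycles for $KK^\Gamma_q(A_\C,B_\C)$, and $r$ forgets $i$.

A \emph{real structure} on such a complex cycle is an even symmetry $\kappa$ with $\kappa^2=1$ which commutes with the Clifford generators and anticommutes with $i$. Complexification identifies real cycles with complex cycles carrying a real structure; the inverse restricts to the fixed submodule of $\kappa$.

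The class $\eta$ is represented by $(\R^{1|1},0)$ with the generator $\varepsilon$, and the Bott element by $(\C^{1|1},0)$ with the generators $\varepsilon$ and $ie$, compare \cite{ABS}. The product with either is just the tensor product of cycles. Comparing with stabilization, we see that $\chi$ omits $e$, while $\beta$ replaces $e$ by $ie$. Thus:
\begin{itemize}
\item $\chi$ forgets a negative generator $e$;
\item $\delta$ replaces a positive generator $\varepsilon$ by $-i\varepsilon$, and then forgets $i$;
\item $c$ forgets $\kappa$.
\end{itemize}

\subsection*{The kernel of a forgetful map}

\begin{proposition}\label{prop:key}
Let the type $\Sigma'$ consist of $\Sigma$ and one further symbol $J$. A class lies in the kernel of the forgetful map $K(\Sigma')\to K(\Sigma)$ if and only if some representative has an odd symmetry $u$, with $u^2=1$, which graded commutes with $\Sigma$ and graded anticommutes with $J$.
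\end{proposition}

\begin{proof}
Given $u$, the path $F\cos\theta+u\sin\theta$, $0\le\theta\le\pi/2$, is an operator homotopy of $\Sigma$-cycles which ends at a degenerate cycle.

Conversely, let $(E,F)$ represent a class in the kernel. By Theorem \ref{thm:oh} there is a degenerate $\Sigma$-cycle $d$ such that $(E,F)\oplus d$ is operator homotopic, through $\Sigma$-cycles, to a degenerate one. Extension of scalars from $D_\Sigma$ to $D_{\Sigma'}$ turns $d$ into a degenerate $\Sigma'$-cycle, whose underlying $\Sigma$-cycle contains $d$ as a summand. After adding this to $(E,F)$, we have an operator homotopy of $\Sigma$-cycles $(E,F_t)$, $0\le t\le1$, with $F_0=F$ and $F_1$ degenerate. Extend it to all $t\in\R$ by
\[
F_t=F_1\quad(t\ge1),\qquad F_{-t}=(-1)^{\partial J}JF_tJ^{-1}.
\]
This is a bounded, uniformly continuous path of $\Sigma$-cycles, degenerate for $|t|\ge1$.

\smallskip
\emph{Step 1: a new representative.}
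Grade $\ell^2(\Z)$ by the parity of $k\in\Z$. Let $p_k$ be the coordinate projections, and let $R$ be the reflection $k\mapsto-k$. For an integer $N\ge1$ put
\[
\hat E=\ell^2(\Z)\gt E,\qquad \hat F=\sum_{k\in\Z}p_k\gt F_{k/N},\qquad \hat J=R\gt J,
\]
with $A$, $\Gamma$ and $\Sigma$ acting on the second factor. Almost all summands are degenerate, so this is a $\Sigma'$-cycle. Replacing $k/N$ by $k/N+s\sgn k$, $0\le s\le1$, gives an operator homotopy of $\Sigma'$-cycles. It fixes the summand $k=0$ and makes all others degenerate. Hence $(\hat E,\hat F)$ has the same class in $K(\Sigma')$ as $(E,F)$.

\smallskip
\emph{Step 2: the symmetry $u$.}
On $\ell^2(\Z)$, let $G$ exchange the coordinates $2j$ and $2j+1$ for every $j$. Then $G'=RGR$ exchanges $2j$ and $2j-1$. The odd self-adjoint operators $S=\frac12(G+G')$ and $T=\frac12(G-G')$ satisfy
\[
S^2+T^2=1,\qquad ST=-TS,\qquad RS=SR,\qquad RT=-TR.
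\]
A vector in $\ker T$ is fixed by $GG'$, hence $2$-periodic, hence zero. So $u=\sgn T$ is an odd self-adjoint unitary with $uT=Tu=|T|$, and it anticommutes with $S$ and $R$.

Let these operators act on the first factor of $\hat E$. They are $\Gamma$-invariant and graded commute with $A$ and $\Sigma$. Moreover $S$ and $|T|$ graded commute with $\hat J$, while $T$ and $u$ graded anticommute with $\hat J$. So $u$ has all the required properties, except that it need not anticommute with $\hat F$. It does anticommute with
\[
F'=S+\tfrac12\bigl(|T|\,\hat F\,|T|-T\hat FT\bigr),
\]
because conjugation by $u$ exchanges the two terms in the parentheses. Like $\hat F$, the operator $F'$ is an odd self-adjoint element of $\cD(\hat E)$ which graded commutes with $\Sigma$ and $\hat J$.

\smallskip
\emph{Step 3: the straight line from $\hat F$ to $F'$.}
Put $P_t=(1-t)\hat F+tF'$ for $0\le t\le1$. Write $\approx$ for equality up to an error whose norm tends to zero as $N\to\infty$, uniformly in $t$.

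Since $G$ and $G'$ move each $k$ by one step, uniform continuity gives $G\hat FG\approx-\hat F\approx G'\hat FG'$. Thus $S\hat F\approx-\hat FS$ and $T\hat F\approx-\hat FT$. Approximating $|T|$ by polynomials in $T^2$, we also get $|T|\hat F\approx\hat F|T|$. Therefore $F'\approx S+T^2\hat F$, and
\[
P_t\approx tS+(1-tS^2)\hat F,\qquad P_t^2\approx t^2S^2+(1-tS^2)^2\hat F^2.
\]
In $\cD(\hat E)/\cI(\hat E)$ we have $\hat F^2=1$. Since $0\le S^2\le1$,
\[
t^2S^2+(1-tS^2)^2\ \ge\ (tS^2)^2+(1-tS^2)^2\ \ge\ \tfrac12 .
\]
So we can fix $N$ such that $P_t^2\ge\frac14$ in this quotient for all $t$.

Let $h$ be an odd continuous real function equal to $1$ on $[\frac12,\infty)$. Then $h(P_t)$ is an operator homotopy of $\Sigma'$-cycles. It starts at $h(\hat F)$, which equals $\hat F$ modulo $\cI(\hat E)$ and so has the same class. It ends at $h(F')$, which anticommutes with $u$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

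We apply Proposition \ref{prop:key} to each of the three maps. Each time, a substitution turns the relations required of $u$ into the relations of the symmetry forgotten by the preceding map. The substitutions are reversible, so we obtain both inclusions at once.

\smallskip
\emph{The kernel of $\chi$.} Here $J=e$. The conditions on $u$ are that it commutes with $e$ and anticommutes with the other Clifford generators. Equivalently,
\[
i=ue
\]
is an even symmetry of square $-1$ which commutes with all the generators, that is, a complex structure. Hence $\ker\chi=\im r=\im\delta$.

\smallskip
\emph{The kernel of $\delta$.} Here $J=i$, and $\Sigma$ consists of $-i\varepsilon$ and the generators other than $\varepsilon$. The conditions are that $u$ anticommutes with $i$ and with the members of $\Sigma$; in particular, $u$ commutes with $\varepsilon$. Equivalently,
\[
\kappa=u\varepsilon
\]
is an even symmetry of square $1$ which anticommutes with $i$ and commutes with all the original generators, that is, a real structure. Hence $\ker\delta=\im c$.

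\smallskip
\emph{The kernel of $c$.} Here $J=\kappa$. The conditions are that $u$ commutes with $i$ and anticommutes with $\kappa$ and the generators. Equivalently,
\[
e=ui
\]
is an odd symmetry of square $-1$ which commutes with $i$ and $\kappa$ and anticommutes with the generators, that is, one more negative generator of the real cycle. Hence $\ker c=\im\chi$.

\smallskip
This proves exactness. Since $E\otimes\C=E\oplus E$ over $\R$, we have $rc=2$ and so $2\chi=\chi rc=0$. In particular $2\eta=0$. Finally, $\eta^3$ is represented by the zero operator on $\R^{1|1}\gt\R^{1|1}\gt\R^{1|1}$ with generators $\varepsilon_1,\varepsilon_2,\varepsilon_3$. These anticommute with the odd self-adjoint unitary $e_1e_2e_3$, so $t\,e_1e_2e_3$, $0\le t\le1$, is an operator homotopy to a degenerate cycle. Thus $\eta^3=0$ and $\chi^3=0$. \qed

\subsection*{Proof of Theorem \ref{thm:BC} and Corollary \ref{cor:BC}}

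Let $Y\subset X$ be $\Gamma$-compact, and choose $\rho\in C_c(Y,\R)$ with $\rho\ge0$ and $\sum_g\rho(gy)^2=1$. Then $p(g,y)=\rho(y)\rho(g^{-1}y)$ is a projection in $C_0(Y)\rtimes\Gamma$. Over either field and for either completion, assembly is descent followed by the product with $[p]$. That is, it sends a cycle $(E,F)$ for $(C_0(Y),B)$ to $(E\rtimes\Gamma,F\rtimes1)$, with the unit of the scalars acting as $p$.

Each symmetry $s$ of $(E,F)$ gives a symmetry $s\rtimes1$ of this cycle, and $s\mapsto s\rtimes1$ is multiplicative. So assembly commutes with stabilization, with replacing $\varepsilon$ by $-i\varepsilon$, and with forgetting a symmetry. This proves Theorem \ref{thm:BC}.

If $\mu_\R$ is bijective, so is $\mu_\C$ by the five lemma. The converse is Lemma \ref{lem:chase}. After inverting $2$, the isomorphisms $(r/2,\delta)$ identify $\mu_\C$ in degree $q$ with the direct sum of $\mu_\R$ in degrees $q$ and $q-2$. This gives the statements on injectivity and surjectivity. \qed

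\subsection*{Operator homotopy}

\begin{remark}\label{rem:oh}
Theorem \ref{thm:oh} is usually stated for trivial or compact groups \cite{Kas80,Ska}, or with complex scalars (compare \cite[Section 2]{GS}). We recall Skandalis's argument, with an Eilenberg swindle for the interval. It shows that the group and the field play no role, and that neither excision nor periodicity is involved.

Write $\sim$ for operator homotopy up to degenerate summands. Cycles modulo $\sim$ form a group, by the usual rotation. For $0\le s\le t\le1$ let $y_{[s,t]}$ be the cycle $(\R^{1|1},\varepsilon)$ for $(C[0,1],\R)$ with representation $\ev_s\oplus\ev_t$. It represents $\ev_s-\ev_t$. By uniform continuity, the sum $Y_n$ of the $y_I$ over all dyadic intervals $I$ of length at most $2^{-n}$ is a cycle. If $m$ is the midpoint of $[s,t]$, a rotation of the odd part joins $y_{[s,t]}\oplus y_{[m,m]}$ to $y_{[s,m]}\oplus y_{[m,t]}$, and $y_{[m,m]}$ is degenerate. Performing all these rotations at once gives $Y_0\sim Y_1$. As $Y_0=y_{[0,1]}\oplus Y_1$, we get $\ev_0\sim\ev_1$. So there is an operator homotopy $(H,L_t)$ from $\ev_0\oplus d_0$ to $\ev_1\oplus d_1$, with $d_0,d_1$ degenerate.

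Now let $(\mathcal E,F)$ be a cycle for $(A,B\otimes C[0,1])$ with ends $x_0,x_1$. Kasparov's construction \cite[Theorem 2.11]{Kas88}, which covers real $\Gamma$-algebras, gives products
\[
M^{1/2}(F\gt1)+(1-M)^{1/2}\tilde L_t\qquad\text{on }\mathcal E\gt_{C[0,1]}H.
\]
The Grassmann connections $\tilde L_t$ are norm continuous in $t$. The conditions imposed on $M$ therefore form a separable family, and the technical theorem \cite[Theorem 1.4]{Kas88} supplies one $M$ for all $t$. Taking self-adjoint parts, we obtain an operator homotopy of products. For $t=0,1$, another product is the sum of $x_t$ and the degenerate cycle $\mathcal E\gt_{C[0,1]}d_t$ with operator $1\gt L_t$. Products are unique up to operator homotopy, so $x_0\sim x_1$.
\end{remark}

\end{document}
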